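\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Finite parabolic conjugation on nilpotent orbits of simple Lie algebras}
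\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex simple algebraic group. We determine all pairs of a parabolic subgroup $P$ and a nilpotent orbit $\Orb$ such that $P$ has finitely many orbits in $\Orb$. This extends the finiteness criterion for parabolic conjugation on $x$-nilpotent matrices to all types and to all $G$-stable subsets of the nilpotent cone. In types $B_n$ and $F_4$ we find orbits on which the action is finite although it is infinite on their closures.
\end{abstract}

\section{Introduction}
A complex simple group $G$ has finitely many orbits in the nilpotent cone of its Lie algebra. Under a parabolic subgroup $P$, such an orbit usually breaks into infinitely many pieces, and one would like to know the exceptions.

For a Borel subgroup, the exceptions are the spherical orbits. D. Panyushev shows in \cite{Pa1} that these are the orbits of the elements $e$ with $(\ad e)^4=0$.

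For arbitrary parabolic subgroups of $\GL_n$, M. Boos studies in \cite{Bo} the variety $\N_n^{(x)}$ of matrices $N$ with $N^x=0$. Her criterion says that the finite cases are $x\leq 2$, and $x=3$ with $P$ maximal. The block sizes $(1,n-1)$ and $(n-1,1)$ must be added to this list, as G. Bellamy and M. Boos do in \cite[Section 4]{BeBo}. They correspond to the enhanced nilpotent cone of P. Achar and A. Henderson \cite{AH} and R. Travkin \cite{Tr}. For symplectic and orthogonal groups, M. Boos, G. Cerulli Irelli and F. Esposito parametrize the $P$-orbits of $2$-nilpotent elements in \cite{BCE}; these elements have spherical $G$-orbits.

The question is one about double cosets of $P$ and a centralizer. W. E. Duckworth \cite{Du} classifies the finite cases of the analogous problem for reductive subgroups of maximal rank in classical groups. A. Aizenbud and D. Gourevitch \cite{AG} characterize finiteness of the number of $P$-orbits by the moment map, and relate it to finite multiplicities of representations.

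In this work, we answer the question for every simple group, every parabolic subgroup and every nilpotent orbit (Theorem \ref{main}). Apart from $P=G$ and the spherical orbits, the finite cases are given by conditions on the Jordan type in the classical groups, by five orbits in $E_6$, by six orbits in $E_7$ and by two orbits in $F_4$. Corollary \ref{xnil} gives the criterion for the varieties $\{e\mid(\ad e)^{2x}=0\}$; its type $A$ case is the criterion of \cite{Bo,BeBo}. In contrast to the spherical case and to type $A$, finiteness need not pass to the closure of an orbit (Corollary \ref{closure}).

In Section \ref{transl} we give a sufficient condition for finiteness in terms of linear actions on certain conormal spaces. We verify it for classical groups in Section \ref{classical} and for exceptional groups in Section \ref{exceptional}. In Section \ref{criterion} we show that there are no further finite cases. Our use of the Dynkin grading and of minimal Levi subalgebras follows Panyushev's treatment of the Borel case \cite{Pa1,Pa2}, and conormal spaces are also the tool of \cite{AG}.

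\section{Theoretical background}\label{theory}
Let $G$ be a connected reductive group over $\C$ with Lie algebra $\g$, and let $X=G/P$ be a flag variety. For $y\in X$, we write $\p_y$ for the Lie algebra of its stabilizer and $\n_y=\p_y^\perp$ for the nilradical. If $P$ is defined by the dominant weight $\omega$, the fixed points of a maximal torus are the points $y_\mu$, where $\mu$ is a Weyl conjugate of $\omega$. The roots of $\n_{y_\mu}$ are the $\beta$ with $(\beta,\mu)>0$. Maximal parabolic subgroups $P_i$ are numbered as in Bourbaki.

We refer to \cite{CM} for nilpotent orbits, and to \cite{Ca,LT} for the weighted diagrams and centralizers in exceptional types. Let $e\in\g$ be nilpotent, with centralizer $Z$ and $\z=\mathrm{Lie}\,Z$. The $P$-orbits in $G.e$ are in bijection with the $Z$-orbits in $X$. We call $(e,X)$ \emph{finite} if their number is finite. Central isogenies and passage to subgroups of finite index do not affect finiteness, so we may also work with full orthogonal groups.

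An $\sll_2$-triple $(e,h,f)$ gives a cocharacter $\tau$ and a grading $\g=\bigoplus\g_i$ with $e\in\g_2$. The \emph{height} of $e$ is the largest $i$ with $\g_i\neq0$, or equivalently with $(\ad e)^i\neq0$. Let $G_+$ be the unipotent group with Lie algebra $\g_{>0}$. Then $Z=Z_0\ltimes Z_+$, where $Z_0$ centralizes the triple and $Z_+=Z\cap G_+$. Moreover, $\z^\perp=[e,\g]$, and $\dim\z_i=\dim\g_i-\dim\g_{i+2}$ for $i\geq0$.

A Borel subgroup has finitely many orbits in a spherical variety \cite{Br,Vi}. We use the following two theorems.

\begin{theorem}[\cite{Pa1,Pa2}]\label{pan}
A nilpotent orbit is spherical if and only if its height is at most $3$, if and only if it contains a sum of root vectors for pairwise orthogonal simple roots.
\end{theorem}

\begin{theorem}[\cite{Py}]\label{pya}
A linear algebraic group has finitely many orbits in a finite-dimensional rational module if and only if it has finitely many orbits in the dual module.
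\end{theorem}

The next lemma is a well-known argument of R. W. Richardson \cite{Ri}.

\begin{lemma}\label{descent}
Let an algebraic group $H$ have finitely many orbits in a variety $Y$, and let a diagonalizable group $S$ act compatibly on $H$ and $Y$. Then $(H^S)^\circ$ has finitely many orbits in $Y^S$.

In particular, let $S$ act compatibly on $G$ and $X$ and fix $e$. Each component $X'$ of $X^S$ is a flag variety of $(G^S)^\circ$, and if $(e,X)$ is finite, so is $(e,X')$.
\end{lemma}
\begin{proof}
For $y\in Y^S$, the tangent space of $(H.y)^S$ at $y$ is the image of $(\mathrm{Lie}\,H)^S$. Hence all $(H^S)^\circ$-orbits in $(H.y)^S$ are open. For the second part, apply this to $H=G$ and to $H=Z$.
\end{proof}

\section{Translation to a linear setup}\label{transl}
Let $X^h$ be the fixed point set of $\tau$. For $y\in X^h$, we define
\[\cc_y:=\n_y\cap[e,\g_{\leq-3}]=\bigoplus_{i>0}\cc_{y,i},\qquad \cc_{y,i}\subset\g_{-i}.\]
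This space is dual to $\g_{>0}/(\z_{>0}+\p_y\cap\g_{>0})$. The stabilizer $Z_y$ acts on it by the adjoint action modulo $\g_{\geq0}$. We consider two conditions.
\begin{itemize}
\item[(F1)] $Z_0$ has finitely many orbits in $X^h$.
\item[(F2)] $Z_y$ has finitely many orbits in $\cc_y$ for every $y\in X^h$.
\end{itemize}

\begin{proposition}\label{lin}
If $(e,X)$ is finite, then {\rm(F1)} holds. If {\rm(F1)} and {\rm(F2)} hold, then $(e,X)$ is finite.
\end{proposition}
\begin{proof}
The map $X\to X^h$, $x\mapsto\lim_{t\to0}\tau(t)x$, is $G_+$-invariant and $Z_0$-equivariant. This proves the first claim. By the Bruhat decomposition, its fibre over $y$ is $X_y:=G_+.y$. For the second claim, it suffices to show that $H:=(Z_0)_yZ_+$ has finitely many orbits in $X_y$.

The normal space at $y$ of the closed orbit $\Omega:=H.y=Z_+.y$ in $X_y$ is dual to $\cc_y$, and $H_y=Z_y$. By (F2) and Theorem \ref{pya}, $H$ has finitely many orbits in the normal bundle $N$ of $\Omega$.

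Suppose that there are infinitely many orbits in $X_y$. Then for some $d$, the closed set $\{x\in X_y\mid\dim H.x\leq d\}$ has a component $Y$ of dimension greater than $d$. It is stable under $\tau$ and $Z_+$, so it contains $\Omega$. The group $H$ acts fibrewise on the deformation of $X_y$ to $N$, and the condition $\dim H.x\leq d$ is closed on the total space. Hence the normal cone of $\Omega$ in $Y$ is a subvariety of $N$ of dimension $\dim Y>d$, all of whose points have orbits of dimension at most $d$. This is a contradiction.
\end{proof}

\section{Finite actions in classical types}\label{classical}
Let $V$ be an orthogonal or symplectic space. We identify $\g$ with $\Lambda^2V$ or $S^2V$, respectively. Let $J_k$ be the simple $\sll_2$-module of dimension $k$. Each isotypic component of $V$ has the form $A\otimes J_k$. Here $A$ carries a non-degenerate form, of the same symmetry as that of $V$ if $k$ is odd, and of the opposite symmetry if $k$ is even. The group $Z_0$ is the product of the isometry groups of these spaces.

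For $a\in A$, we write $a_i$ for its copy in the $h$-eigenspace $V_i$, so that $ea_i=a_{i+2}$. We use the same notation for subspaces. Tensors in $V_i\wedge V_j$ or $V_iV_j$ have \emph{bidegree} $(i,j)$. The \emph{support} of $\eta\in\Lambda^2A$ is the smallest subspace $K$ with $\eta\in\Lambda^2K$. Similarly, a tensor in $A\otimes B$ has a support in each factor.

\subsection{Maximal isotropic subspaces}
Let $V$ be orthogonal and let $X$ be the variety of maximal isotropic subspaces. For $F\in X$, we have $\n_F=\Lambda^2(F^\perp)$ and $F\wedge V\subset\p_F$.

\begin{proposition}\label{spinor}
Let $e^3=0$. Assume that $\dim V$ is even, or that $e$ has no Jordan block of size $1$. Then {\rm(F1)} and {\rm(F2)} hold.
\end{proposition}
\begin{proof}
Write $V=A\otimes J_3\oplus B\otimes J_2\oplus C$, so that $V_0=A\oplus C$. A point of $X^h$ has the form
\[F=M_{-2}\oplus (W^\perp)_{-1}\oplus F_0\oplus W_1\oplus(M^\perp)_2,\]
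with arbitrary subspaces $M\subset A$ and $W\subset B$, and a maximal isotropic subspace $F_0\subset V_0$. Put $I:=F_0\cap A$.

If $C=0$, then $F_0=I$. Otherwise $F_0$ is Lagrangian, and is given by an anti-isometry $I^\perp/I\to I_C^\perp/I_C$, where $I_C=F_0\cap C$. By Witt's theorem, $I$ determines $F_0$ up to $\Or(C)$. In particular, every element of $\Or(A)$ which stabilizes $M$ and $I$ lifts to $(Z_0)_F$.

The group $\GL(A)$ has finitely many orbits of systems of subspaces $(M,M',I\subset I')$, by Gabriel's theorem \cite{Ga} for $D_5$. We apply Lemma \ref{descent} to the involution $(M,M',I,I')\mapsto(M'^\perp,M^\perp,I'^\perp,I^\perp)$ and find that $\Or(A)$ has finitely many orbits of pairs $(M,I)$. Since $\Sp(B)$ has finitely many orbits of subspaces, (F1) follows.

For (F2), put
\[D:=M\cap F_0^\perp,\quad D':=M\cap F_0,\quad D'':=D\cap M^\perp,\quad R:=W\cap W^\perp.\]
Then $\dim D/D'\leq1$. Also $D''\subset D'$, because isotropic vectors of $F_0^\perp$ lie in $F_0$.

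We have $\g_{-4}=\Lambda^2A$ and $\g_{-3}=A\otimes B$. For $\eta\in\g_{-4}$, the element $[e,\eta]$ is the skew tensor $\eta$ placed in $A_{-2}\otimes A_0$. For $\theta\in\g_{-3}$, the element $[e,\theta]$ is the sum of the copies of $\theta$ in $A_0\otimes B_{-1}$ and $A_{-2}\otimes B_1$. Hence
\[\cc_F\cong\Lambda^2D\oplus(D\otimes R).\]

For $a\in A$ and $r\in R$, the element $a_2\wedge r_{-1}-a_0\wedge r_1$ lies in $\z\cap\p_F$. Its exponential maps $(\eta,\theta)$ to $(\eta,\theta\pm\eta(a)\otimes r)$. We can therefore change $\theta$ by any element of $\supp\eta\otimes R$. Furthermore, the stabilizer of $W$ in $\Sp(B)$ induces $\GL(R)$. Thus the orbit of $(\eta,\theta)$ is determined by the pair $(K,\eta)$, where $K\subset D$ is the sum of the supports of $\eta$ and $\theta$, and $\eta\in\Lambda^2K$.

Let $d\in D'$ and $a\in A$, where $d\in D''$ or $a\in M$. Then $d\wedge a\in\so(A)$ stabilizes $M$ and $I$, and acts on $D$ by $x\mapsto(a,x)d$. These maps span $\Hom(D,D'')+\Hom(D/D'',D')$. Hence $(Z_0)_F$ induces on $D$ at least the group $H$ of all automorphisms which preserve $D''$ and $D'$ and are trivial on $D/D'$.

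As $\C^*H$ is parabolic in $\GL(D)$, there are finitely many $H$-orbits of subspaces $K$. Fix $K$, put $K':=K\cap D'$, and choose a basis of $D$ adapted to $K$, $D'$ and $D''$. Then the stabilizer of $K$ in $H$ contains a Borel subgroup of $\GL(K')$ which fixes all other basis vectors. Accordingly, $\Lambda^2K$ is $\Lambda^2K'$ or $\Lambda^2K'\oplus K'$. By the identity of Schur functions
\[\prod_i(1-t_i)^{-1}\prod_{i<j}(1-t_it_j)^{-1}=\sum_\lambda s_\lambda,\]
both are multiplicity-free, hence spherical, $\GL(K')$-modules. The Borel subgroup therefore has finitely many orbits in $\Lambda^2K$.
\end{proof}

The first part of the following corollary is due to \cite{Bo}.

\begin{corollary}\label{grass}
Let $e^3=0$. Then $(e,X)$ is finite if $X$ is a Grassmannian of $\GL(V)$, or the Lagrangian Grassmannian of $\Sp(V)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{descent} to the Lagrangians of the orthogonal space $V\oplus V^*$ and the centre of $\GL(V)$. The fixed components are the Grassmannians of $V$. For symplectic $V$, apply the lemma once more to the involution $F\mapsto F^\perp$.
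\end{proof}

\begin{proposition}\label{five}
Let $V$ be orthogonal of even dimension, and let $e$ have Jordan type $(5,2^{2b},1^c)$. Then {\rm(F1)} and {\rm(F2)} hold for the variety of Lagrangians.
\end{proposition}
\begin{proof}
Write $V=J_5\oplus B\otimes J_2\oplus C$, where $J_5$ has basis $v_{-4},v_{-2},\dots,v_4$. A point $F\in X^h$ contains exactly one of $v_{\pm4}$ and exactly one of $v_{\pm2}$, and it does not contain $v_0$. The remaining data are a subspace $W\subset B$ with $F_1=W_1$, and $F_0$. The latter is determined up to $\Or(C)$. This gives (F1). Put $I:=F_0\cap C$ and $R:=W\cap W^\perp$.

The elements of $[e,\g]$ of degrees $-4,-3,-2,-1$ are, respectively,
\begin{gather*}
t\,v_{-4}\wedge v_0,\qquad v_{-2}\wedge r_{-1}+v_{-4}\wedge r_1,\\
v_{-2}\wedge(tv_0+z)+t\,v_{-4}\wedge v_2,\qquad v_{-2}\wedge w_1+v_0\wedge w'_{-1},
\end{gather*}
where $t\in\C$, $z\in C$ and $r,w,w'\in B$. Hence $\cc_F=0$ unless $v_{-2}\in F$. In that case $\cc_F$ consists of the triples $(r,z,w)\in R\oplus I\oplus W$, with $r=0$ if $v_{-4}\notin F$.

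For $u\in W$ and $u'\in B$, the element $u_1\wedge u'_1$ lies in $\z\cap\p_F$, and its exponential adds $\pm(u',r)u$ to $w$. So we may assume that $r=0$ or $w=0$. The stabilizer of $W$ in $\Sp(B)$ has at most three orbits in $W$, namely $0$, $R\setminus0$ and $W\setminus R$. The stabilizer of $F_0$ in $\Or(C)$ induces $\GL(I)$. This gives (F2).
\end{proof}

\subsection{Isotropic lines}
\begin{proposition}\label{lines}
Let $X$ be the variety of isotropic lines in $V$. Then {\rm(F1)} and {\rm(F2)} hold if $V$ is symplectic and $e^3=0$, or if $V$ is orthogonal and $e^4=0$. If $V$ is orthogonal and $e^3=0$, all spaces $\cc_y$ vanish.
\end{proposition}
\begin{proof}
A point $y\in X^h$ is spanned by an isotropic vector $v$ in some $V_i$. Each $V_i$ is a sum of at most two multiplicity spaces. Two orthogonal ones occur only in $V_0$ for orthogonal $V$, and there the norms of the two components of $v$ add up to zero. So (F1) follows from Witt's theorem.

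A homogeneous element of $\n_y$ is a product of $v$ and another homogeneous vector. In particular, it has only one bidegree. We determine the non-zero products of homogeneous vectors in $[e,\g_{\leq-3}]$.

Let $V=A\otimes J_3\oplus B\otimes J_2\oplus C$ be symplectic. Non-zero elements of $[e,\g_{-3}]$ have two bidegrees. The space $[e,\g_{-4}]$ consists of the symmetric tensors in $A_{-2}\otimes A_0$, and its products are the $a_{-2}a_0$. Thus $\cc_y=0$ unless $v$ is some $a_{-2}$ or $a_0$. Then $\cc_y=\C a_{-2}a_0$, and a torus of $\Sp(A)$ scales $a$.

Let $V=A\otimes J_4\oplus B\otimes J_3\oplus C\otimes J_2\oplus D$ be orthogonal, and suppose that $[e,\eta]$ is a non-zero product.
\begin{itemize}
\item If $\eta\in\g_{-6}$, then $[e,\eta]$ is a skew tensor in $A_{-3}\otimes A_{-1}$, so it has rank at least two. If $\eta\in\g_{-5}$, it has two bidegrees. Neither case occurs.
\item Let $\eta\in\g_{-4}=A_{-3}\wedge V_{-1}\oplus\Lambda^2B_{-2}$. The second summand contributes a skew tensor of bidegree $(-2,0)$, which must vanish. Then the part of bidegree $(-3,1)$ is non-zero, so the part of bidegree $(-1,-1)$ vanishes. This means $\eta\in S^2A$, and therefore $[e,\eta]=a_{-3}\wedge a_1$.
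\item Let $\eta=\theta+\theta'+\theta''\in\g_{-3}=A_{-3}\wedge B_0\oplus B_{-2}\wedge V_{-1}\oplus A_{-3}\wedge D$. The parts of bidegree $(-3,2)$ and $(-2,1)$ are copies of $\theta$ and $\theta'$. If exactly one of them is non-zero, so is the part of bidegree $(-1,0)$. Hence $\theta=\theta'=0$, and $[e,\eta]=a_{-1}\wedge d$ with $d\in D$.
\end{itemize}
The non-zero spaces $\cc_y$ are thus $\C a_{-3}\wedge a_1$ for $v=a_{-3}$ or $v=a_1$, then $a_{-1}\wedge D$ for $v=a_{-1}$, and $A_{-1}\wedge d$ for $v=d$. In each of them, the stabilizer of $y$ in $\Sp(A)\times\Or(D)$ has finitely many orbits. If $e^3=0$, then $A=0$.
\end{proof}

\section{Finite actions in exceptional types}\label{exceptional}
We recall that $G_2$ is spherical in $\SO_7$ \cite{Kr}, and that it is transitive on the non-zero vectors of any given norm in $\C^7$. We write $Q^m$ for the smooth quadric of dimension $m$.

\subsection{Types $E_6$ and $E_7$}
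Let $G$ be of type $E_7$, and let $X=G/P_7\subset\PP(V_{56})$. Roots have square length $2$. We call $\xi\in\g$ \emph{small} if $(\ad\xi)^3=0$. The small elements form a closed $G$-stable cone. It contains each $\n_y$, since $\n_y$ is the top part of a grading with three terms.

\begin{lemma}\label{small}
\begin{enumerate}
\item Let $\xi$ be a sum of non-zero root vectors for linearly independent roots. Suppose that two of these roots have product $-1$, or that three of them are pairwise orthogonal and have product $1$ with a common root. Then $\xi$ is not small.
\item Let $\xi=x_\beta+x_{\beta'}$ for orthogonal roots $\beta,\beta'$. Then $\ell_\xi:=\PP(\xi^2V_{56})$ is a line, spanned by the weight vectors whose weights have product $1$ with both $\beta$ and $\beta'$. If $\xi\in\n_y$, then $y\in\ell_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The maximal torus degenerates $\xi$ to each of its partial sums. In the first case, we reach a regular nilpotent element of $\sll_3$. In the second case, we reach an element whose characteristic, the sum of the three coroots, has the eigenvalue $3$.

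2. The twelve weights which have product $1$ with $\beta$ are the weights of the vector representation of $\beta^\perp=D_6$. Two of them have product $1$ with $\beta'$, and they span the image of $\xi^2=2x_\beta x_{\beta'}$. If $\xi\in\n_y$, then a Levi factor of the stabilizer of $y$ conjugates $\xi$ to a sum of root vectors for orthogonal roots of $\n_y$ \cite{RRS}. The length of the characteristic shows that there are two summands. Both roots have product $1$ with the weight of $y$, so $y\in\ell_\xi$.
\end{proof}

\begin{proposition}\label{E}
If $X$ is one of $E_6/P_1$, $E_6/P_6$, $E_7/P_7$, and $e$ has height $4$ or $5$, then $(e,X)$ is finite.
\end{proposition}
\begin{proof}
The orbits in question in $E_7$ are the six listed below. Those in $E_6$ have the same labels, with $A_2+3A_1$ omitted. By Lemma \ref{descent} for the centre of a Levi subgroup of type $E_6$, it suffices to treat $E_7$.

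Let $U,U',U''$ be two-dimensional spaces. With the half-spin modules $\Delta,\Delta'$, we have
\[\g=\so_{12}\oplus\sll(U)\oplus\Delta\otimes U,\qquad V_{56}=\C^{12}\otimes U\oplus\Delta'.\]
We take $e=e'+e''\in\so_{12}\oplus\sll(U)$, where $\C^{12}=A\otimes J_3\oplus C$ under $e'$.
\begin{center}
\begin{tabular}{|l|c|c|l|l|}\hline
orbit & $\dim A$ & $e''$ & type of $Z_0^\circ$ & $\g_{-4}$\\\hline
$A_2$ & $2$ & $0$ & $A_5$ & $\Lambda^2A$\\
$A_2+A_1$ & $2$ & $\neq0$ & $A_3T_1$ & $\Lambda^2A$\\
$A_2+2A_1$ & $3$ & $0$ & $A_1A_1A_1$ & $\Lambda^2A$\\
$A_2+3A_1$ & $3$ & $\neq0$ & $G_2$ & $\C^7$\\
$2A_2$ & $4$ & $0$ & $G_2A_1$ & $\C^7\oplus\C^3$\\
$2A_2+A_1$ & $4$ & $\neq0$ & $A_1A_1$ & $\Lambda^2A$\\\hline
\end{tabular}
\end{center}
The orbits $A_2$, $A_2+3A_1$ and $2A_2$ are even, and only $2A_2+A_1$ has height $5$.

\textbf{Condition (F1).} For the three orbits which are not even, the fixed algebra of $\tau(-1)$ is $\so_{12}\oplus\sll(U)$. Its fixed components in $X$ are $Q^{10}\times\PP(U)$ and a variety of Lagrangians. So (F1) follows from Propositions \ref{spinor}, \ref{lines} and \ref{lin}.

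For $A_2$, the algebra $\g_0$ has type $D_6$, and $\SL(E)=\SL_6$ acts on its vector representation as on $E\oplus E^*$. The components of $X^h$ are two quadrics $Q^{10}$, with three orbits each, and the variety of Lagrangians whose projection $K$ to $E$ has odd dimension. Such a Lagrangian is given by $K$ and a skew form on $K$. As $K\neq E$, its stabilizer in $\SL(E)$ induces $\GL(K)$, and finiteness follows.

For $A_2+3A_1$, we have $\g_0=\mathfrak{gl}_7$, and the components are the varieties of lines and of planes in $\C^7$ and its dual. The group $G_2$ has finitely many orbits of lines and of isotropic planes. Any other plane contains a non-isotropic vector $v$. Its stabilizer $\SL_3$ has finitely many orbits in $\PP(\C^7/\C v)=\PP(\C^3\oplus\C^{3*})$.

For $2A_2$, the algebra $\g_0$ has type $D_5A_1$. The components are copies of $\PP^1$, the two families of Lagrangians in $\C^7\oplus\C^3$, and $\PP^1\times Q^8$. Here the factor $\SL_2$ of $Z_0$ acts transitively on $\PP^1$, and through $\SO_3$ on $\C^3$. A Lagrangian is determined up to $\Or_3$ by its intersection with $\C^7$, and $G_2$ has finitely many orbits of isotropic subspaces. For $\PP^1\times Q^8$, a Borel subgroup of $\SL_2$ has finitely many orbits in $\PP(\C^3)$, and the component of an isotropic vector in $\C^3$ determines the norm of its component in $\C^7$.

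\textbf{Condition (F2).} Let $\Gamma_i$ be the cone of small elements in $[e,\g_{-i-2}]$, so that $\cc_{y,i}\subset\Gamma_i$. A small element of an orthogonal Lie algebra has square zero or rank $2$. The non-zero elements $[e,\eta]$ and $[e,\theta]$ in the proof of Proposition \ref{spinor} have rank at least $4$. Hence
\begin{equation}\label{iso}
\text{$[e,\eta]$ or $[e,\theta]$ can be small only if the supports of $\eta$ or $\theta$ are isotropic.}
\end{equation}
Thus $\Gamma_2=0$ for the first three orbits. For $A_2+3A_1$, a non-zero closed $G_2$-stable cone in $\C^7$ contains all isotropic vectors. These include a highest weight vector of $\Lambda^2A$, so $\Gamma_2=0$ here too. This settles $A_2$ and $A_2+3A_1$.

For $A_2+A_1$ and $A_2+2A_1$, we show that $\Gamma_1\setminus0$ consists of finitely many $Z_0$-orbits of elements $\xi$ as in Lemma \ref{small}.2. We also show that each $\xi$ is fixed by a torus $S\subset Z_0$ such that no root is trivial on both $S$ and $\tau$. Then $\tau$ or $S$ acts non-trivially on $\ell_\xi$, so $S$ has finitely many orbits in $\ell_\xi^h$. Hence there are finitely many $Z_0$-orbits of pairs $(y,\xi)$ with $0\neq\xi\in\cc_y$, which gives (F2).

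\textbf{The orbit $A_2+A_1$.} Here $\g_{-3}=E\oplus E^*$ with $\dim E=4$, and $Z_0^\circ$ acts through $\GL(E)$. The triple lies in a Levi subalgebra of type $D_5$, with Jordan type $(3,3,2,2)$. This subalgebra centralizes a torus of $Z_0$, so it meets $\g_{-3}$ in a subspace $E'\oplus E'^*$, and $\dim E'=2$. Every $\GL(E)$-orbit meets this subspace.

By \eqref{iso}, applied in $\so_{10}$, every element of $\Gamma_1\setminus0$ is conjugate to some $\xi=[e,a\otimes b]$ with $a$ isotropic. These elements form two orbits under $\SO_2\times\Sp_2$. Such a $\xi$ lies together with the triple in a subalgebra $\sll_5$, in which $\xi$ has Jordan type $(2,2,1)$ and $e$ has Jordan type $(3,2)$. As $h$ is regular in $\sll_5$, we can take for $S$ the connected centre of this Levi subgroup of type $A_4$.

\textbf{The orbit $A_2+2A_1$.} Write $A=S^2U'$ and $C=S^2U''$. Then
\[\g_{-3}=U\otimes U'\otimes U'',\qquad\g_{-1}=U\otimes S^2U'\otimes(U'^*\otimes U'').\]
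The second decomposition is that under $[\g_0,\g_0]=\sll_2\oplus\sll_3\oplus\sll_4$. We index the roots of $\g_{-1}$ accordingly by triples $(i,j,sk)$, with $j\in\{0,1,2\}$ and $i,s,k\in\{0,1\}$. The product of two roots is one less than the number of the three places in which they agree.

By Schur's lemma, $\ad e$ is induced by the multiplication map $U'\to S^2U'\otimes U'^*$. So the image $\xi_{ijk}$ of a basis vector of $\g_{-3}$ involves exactly the two orthogonal roots $(i,j,0k)$ and $(i,j+1,1k)$.

The image of any tensor of rank greater than one degenerates under $Z_0$ to one of
\[\xi_{000}+\xi_{110},\qquad\xi_{000}+\xi_{101},\qquad\xi_{000}+\xi_{011}.\]
Each of these involves four independent roots. In the first two, $(0,0,00)$ has product $-1$ with $(1,2,10)$ and with $(1,1,11)$, respectively. The third involves the orthogonal roots $(0,0,00)$, $(0,1,10)$, $(0,2,11)$, which have product $1$ with a root of $\sll(U)$. By Lemma \ref{small}, none of the three is small. So $\Gamma_1\setminus0$ is the orbit of $\xi_{000}$.

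The weight $\chi$ of $\xi_{000}$ is non-trivial on all three factors of the maximal torus of $Z_0$. Each root of $\g_0$ is non-trivial on one or two of them. Hence we can take $S=(\ker\chi)^\circ$.

\textbf{The orbits $2A_2$ and $2A_2+A_1$.} Write $A=U'\otimes U''$. The weight spaces of a torus of $\SL(U')$ give $\C^{12}=W\oplus W^*$, with $W=U''\otimes J_3$ of weight $-1$. Then $\Delta=\Lambda^{\rm ev}W$ and $\Delta'=\Lambda^{\rm odd}W$, where $\Lambda^kW$ has weight $3-k$. Let $p,q$ be a basis of $U''$. If $e''\neq0$, let $u_{-1}$ and $u_1=eu_{-1}$ be a weight basis of $U$.

Consider the following sums of two orthogonal root vectors; the first two are needed only if $e''\neq0$. The last column gives the $h$-weights of the basis vectors of $\ell_\xi$.
\begin{center}\small
\begin{tabular}{|l|l|c|}\hline
$\xi$ & basis of $\ell_\xi$ & $h$\\\hline
$\xi_1=p_0\wedge p_{-2}\otimes u_1+p_2\wedge p_{-2}\otimes u_{-1}$ & $p_{-2},\ \ p_2\wedge p_0\wedge p_{-2}$ & $-2,\,0$\\
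$\xi_2=(p_0\wedge q_{-2}+p_{-2}\wedge q_0)\otimes u_1$ & $p_2^*\otimes u_1,\ \ q_2^*\otimes u_1$ & $-1,\,-1$\\
$\xi_3=p_2^*\wedge q_0^*+p_0^*\wedge q_2^*$ & $p_{-2},\ \ q_{-2}$ & $-2,\,-2$\\
$\xi_4=p_0\wedge q_2^*-p_{-2}\wedge q_0^*$ & $p_2\wedge p_0\wedge p_{-2},\ \ p_0\wedge p_{-2}\wedge q_{-2}$ & $0,\,-4$\\\hline
\end{tabular}
\end{center}
Every $Z_0$-orbit in $\g_{-4}$ meets $\Lambda^2A=S^2U'\oplus S^2U''$. For $2A_2$, this holds because $S^2U'$ is a non-degenerate subspace of $\C^7$ and $S^2U''=\C^3$. By \eqref{iso}, $\Gamma_2\setminus0$ consists of the orbits of $\xi_3$ and $\xi_4$, which belong to the two families of isotropic planes in $A$.

The group $\SL(U'')$ fixes $\xi_2$ and $\xi_3$ and is transitive on their lines. The lines of $\xi_1$ and $\xi_4$ have only two $\tau$-fixed points. Thus the pairs $(y,\xi)$, with $\xi\in\cc_y$ conjugate to some $\xi_j$, form finitely many $Z_0$-orbits. This settles $2A_2$.

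Now let $e''\neq0$. The spaces $\g_{-3}$ and $\g_{-5}$ are sums of copies of $U'$, with highest weight vectors in $\Lambda^2W\otimes U$. The product of two roots of $\Lambda^2W\otimes U$ is one less than the number of common factors of their root vectors.

The highest weight vector of $[e,\g_{-5}]\cong U'$ is
\[(p_0\wedge q_{-2}+p_{-2}\wedge q_0)\otimes u_{-1}+p_{-2}\wedge q_{-2}\otimes u_1.\]
Its three roots are orthogonal and have product $1$ with the root of $p_{-2}\wedge q_{-2}\otimes u_{-1}$. Hence $\Gamma_3=0$.

For $m\in U''\otimes U''$, let $m_{i,j}$ be its image in $W_i\wedge W_j$. The highest weight vectors for $\SL(U')$ in $[e,\g_{-3}]$ are the
\[\xi=m'_{0,-2}\otimes u_1+m_{2,-2}\otimes u_{-1}+m_{0,0}\otimes u_{-1},\qquad m'=m+c(p\otimes q-q\otimes p),\]
with $c\in\C$. Let $\xi\neq0$ be small.
\begin{itemize}
\item If $m=0$, then $\xi=c\xi_2$.
\item If $m\neq0=m'$, then $\xi$ involves three orthogonal roots which have product $1$ with a root of $\sll(U)$. This is impossible.
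\item Let $m,m'\neq0$, and let $r,r'\neq0$ lie in their supports in the second factor. A torus scales the three summands of $\xi$ independently. Using also $\GL(W_2)\times\GL(W_0)$, we degenerate $\xi$ to $p_0\wedge r'_{-2}\otimes u_1+p_2\wedge r_{-2}\otimes u_{-1}$. By Lemma \ref{small}, $r$ and $r'$ are proportional. Hence $c=0$ and $m=s\otimes r$ for some $s$. If $s$ and $r$ were independent, $\xi$ would involve three orthogonal roots having product $1$ with the root of $s_0\wedge r_{-2}\otimes u_{-1}$. So $m$ is a square, and $\xi$ is conjugate to $\xi_1$.
\end{itemize}
The set of these $\xi$ is the union of a line and a cone over a smooth conic, so it contains no plane. Both $U'$-coordinates of an element of $\Gamma_1$, and all their linear combinations, lie in this set, since $\Gamma_1$ is a closed $\SL(U')$-stable cone. The coordinates are therefore proportional, and $\Gamma_1\setminus0$ consists of the orbits of $\xi_1$ and $\xi_2$.

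This proves (F2) at $y$ unless both $\cc_{y,1}$ and $\cc_{y,2}$ are non-zero. In that case the $h$-weights in the table exclude $\xi_2$, and we may assume $\xi_1\in\cc_{y,1}$. The Borel subgroup $B_0$ of $Z_0^\circ$ which stabilizes $\C\xi_1$ fixes both points of $\ell_{\xi_1}^h$, so it fixes $y$.

The linear subspace $\cc_{y,1}$ of $\Gamma_1$ lies in the copy of $U'$ generated by $\xi_1$. Its weights under $\SL(U')\times\SL(U'')$ are $(\pm1,2)$. Since $\Gamma_2$ contains no plane, $\cc_{y,2}$ is $\C\xi_3$ or $\C\xi_4$, of weight $(2,0)$ or $(0,2)$. The unipotent radical of $B_0$ moves every vector of $\cc_{y,1}$ to a weight vector, and that weight is independent of the weight of $\cc_{y,2}$. So $B_0$ has finitely many orbits in $\cc_y$.
\end{proof}

\subsection{Type $F_4$}
The long roots are $\pm\varepsilon_i\pm\varepsilon_j$, and the short roots are $\pm\varepsilon_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The points $y_\mu$ of $G/P_1$ belong to the long roots, and those of $G/P_4$ to the short roots. A tilde in a label marks a subsystem of short roots.

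\begin{proposition}\label{F}
The pair $(e,X)$ is finite if $e\in\widetilde A_2$ and $X=F_4/P_1$, or if $e\in A_2+\widetilde A_1$ and $X=F_4/P_4$.
\end{proposition}
\begin{proof}
In the first case $h=(4,0,0,0)$ and $Z_0^\circ=G_2$. The algebra $\g_0$ has type $B_3$, with $\g_{-4}=\C^7$ and with spin module $\g_{-2}$. The components of $X^h$ are two copies of the variety of isotropic lines in $\C^7$, and the variety of isotropic planes. This gives (F1).

The roots $\mu=\varepsilon_1+\varepsilon_2$, $-\varepsilon_1+\varepsilon_2$ and $\varepsilon_2+\varepsilon_3$ represent the three components. They show that $\n_y\cap\g_{-2}$ is zero on the first one. On the other two, it consists of the spinors annihilated by the line or plane $y$. So a non-zero $\xi\in\cc_y$ is a pure spinor in the $G_2$-module $[e,\g_{-4}]\cong\C^7$, that is, a highest weight vector, and $y$ is a line or a plane in its three-dimensional annihilator $\Pi$.

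The space $\Pi$ is stable under the Borel subgroup of $G_2$ which stabilizes $\C\xi$, so it is spanned by the three highest weight spaces of $\C^7$. The unipotent radical of this Borel subgroup fixes $\xi$ and induces the full unitriangular group on $\Pi$. Hence there are finitely many orbits of pairs $(y,\xi)$, and (F2) holds.

In the second case, take $e=x_{\varepsilon_1-\varepsilon_4}+x_{\varepsilon_3+\varepsilon_4}+x_{\varepsilon_2}$ and $h=(2,2,2,0)$. The fixed algebra of $\tau(-1)$ is $\so_9$, in which $e$ has Jordan type $(3,3,3)$. Its fixed components in $X$ are $Q^7$, which contains the points $y_{\pm\varepsilon_i}$, and the variety of maximal isotropic subspaces. Propositions \ref{spinor} and \ref{lines} give (F1), and they give (F2) at all points with $\cc_{y,1}=0$.

The space $\g_{-3}$ has the roots $\frac12(-1,-1,-1,\pm1)$ and is the standard module of $Z_0^\circ=\SL_2$. If $\cc_{y,1}\neq0$, we may therefore assume that it contains $\xi=[e,x_{\frac12(-1,-1,-1,1)}]$. This element involves the roots $\frac12(1,-1,-1,-1)$ and $\frac12(-1,1,-1,1)$, whose sum is $-\varepsilon_3$. So $\xi$ lies in the even orbit $\widetilde A_2$, and its Jacobson--Morozov parabolic subgroup is the stabilizer of $y_{-\varepsilon_3}$.

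An even element is a Richardson element for this subgroup, which contains its centralizer. Hence $\xi\in\n_y$ forces $y=y_{-\varepsilon_3}\in Q^7$. By Proposition \ref{lines}, $\cc_{y,2}=0$. The Borel subgroup of $Z_0^\circ$ which stabilizes $\C\xi$ fixes $y$ and has finitely many orbits in $[e,\g_{-3}]$. This gives (F2).
\end{proof}

\begin{proposition}\label{Finf}
If $e\in\widetilde A_2+A_1$ and $X=F_4/P_1$, then $(e,X)$ is not finite.
\end{proposition}
\begin{proof}
We write roots by their coefficients in the simple roots. The weighted diagram is $(0,1,0,1)$. The roots of degree $2$ are $0111$, $0121$, $1111$, $1121$, $1220$. Those of degree $4$ are $1222$, $1232$, $1242$, and those of degree $5$ are $1342$ and the highest root $\vartheta=2342$. So $\dim\z_2=2$.

The group $Z_0^\circ$ has type $A_1$ and acts non-trivially on $\g_{-5}$. Otherwise it would be the root subgroup $\SL_2$ of $0010$, whose fixed space in $\g_2$ is a single root space.

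Let $v=x_{-\vartheta}$ and $y=[v]$. We identify $X_y$ with $G_+.v\subset v+\g_{\geq-4}$. The unipotent radical $H_u$ of $H=(Z_0)_yZ_+$ has codimension one in $H$. If $(e,X)$ were finite, $H$ would have a dense orbit in $X_y$. It therefore suffices to find two algebraically independent $H_u$-invariant rational functions on $X_y$.

Let $G_{\geq3}$ be the subgroup with Lie algebra $\g_{\geq3}$, and consider the affine variety $G_{\geq3}\backslash X_y$. Its tangent space at the base point has dimension $3$ in degree $2$, from the roots $1111$, $1121$, $1220$. As $\dim\z_2=2$, the group $H_u$ is not transitive on it. Its orbits are closed, so none is dense. By Rosenlicht's theorem, there is a non-constant rational function $\varphi_1$ on $X_y$ which is invariant under $H_u$ and $G_{\geq3}$.

Let $\kappa$ be the Killing form. The function $\varphi_2(x)=\kappa(e,x)$ is $H_u$-invariant, and
\[\varphi_2(\exp(u)x)=\varphi_2(x)+\kappa(e,[u,v])\qquad\text{for }u\in\g_3.\]
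As $[e,v]\neq0$, it is non-constant on each $G_{\geq3}$-orbit. Hence $\varphi_1$ and $\varphi_2$ are independent.
\end{proof}

\section{A finiteness criterion}\label{criterion}
In classical types, $\lambda=(\lambda_1\geq\lambda_2\geq\dots)$ denotes the Jordan type in the natural representation.

\begin{theorem}\label{main}
Let $G$ be a complex simple group, $P\neq G$ a parabolic subgroup and $\Orb$ a nilpotent orbit. Then $P$ has finitely many orbits in $\Orb$ if and only if $\Orb$ has height at most $3$, or $(P,\Orb)$ appears in the following table, up to an automorphism of $\g$.
\begin{center}\upshape
\begin{tabular}{|l|l|l|}\hline
$G$ & $P$ & $\Orb$\\\hline
$A_n$ & $P_1$ & arbitrary\\
 & $P_k$, $1<k<n$ & $\lambda_1\leq3$\\\hline
$B_n$, $n\geq3$ & $P_1$ & $\lambda_1\leq4$\\
 & $P_n$ & all parts of $\lambda$ are $2$ or $3$\\\hline
$C_n$, $n\geq3$ & $P_1$, $P_n$ & $\lambda_1\leq3$\\\hline
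$D_n$, $n\geq4$ & $P_1$ & $\lambda_1\leq4$\\
$D_n$, $n\geq5$ & $P_n$ & $\lambda_1\leq3$, or $\lambda=(5,2^{2b},1^c)$\\\hline
$E_6$ & $P_1$ & height at most $5$\\
$E_7$ & $P_7$ & height at most $5$\\\hline
$F_4$ & $P_1$ & $\widetilde A_2$\\
 & $P_4$ & $A_2+\widetilde A_1$\\\hline
\end{tabular}
\end{center}
\end{theorem}

The proof of necessity rests on the following lemma. Let $S$ be a maximal torus of $Z_0$, and let $L$ be its centralizer in $G$. Then $e$ is distinguished in the Lie algebra $\mathfrak l$ of $L$. We use a maximal torus of $L$ which contains $\tau$.

\begin{lemma}\label{levi}
Let $G$ be simple, $P\neq G$, and let $(e,X)$ be finite. Then $e$ is regular in $\mathfrak l$, and all simple factors of $\mathfrak l$ have type $A$. If $\mu$ is a Weyl conjugate of $\omega$, then its restriction to a factor $\sll_{k+1}$ has at least $k$ equal coordinates.
\end{lemma}
\begin{proof}
By Lemma \ref{descent}, each pair $(e,L.y_\mu)$ is finite for $L$. The identity component of the centralizer of the triple in $L$ is central. So $(L.y_\mu)^h$ is a finite set, by Proposition \ref{lin}.

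For every root $\alpha$ there is some $\mu$ with $(\mu,\alpha)\neq0$. If $\alpha$ were a root of $L$ with $\alpha(h)=0$, the corresponding $\SL_2$ would move $y_\mu$ along a curve of $\tau$-fixed points. Hence $\mathfrak l_0$ is a Cartan subalgebra. Distinguished elements are even, so $e$ is regular in $\mathfrak l$.

In a simple factor $L'$ of rank $k$, the centralizer of $e$ thus has dimension $k$. Hence $\dim L'.y_\mu\leq k$ for all $\mu$, and this dimension is positive for some $\mu$. The only non-trivial flag varieties of simple groups whose dimension is at most the rank are the projective spaces of $\SL_{k+1}$. This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Orbits of height at most $3$ are spherical. In the case $(A_n,P_1)$, the centralizer in $\GL_{n+1}$ contains the unit group of $\C[e]$ on each Jordan block separately, and this group has finitely many orbits in the block. The other rows are finite by Propositions \ref{lin}, \ref{spinor}, \ref{five}, \ref{lines}, \ref{E}, \ref{F} and Corollary \ref{grass}.

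Conversely, let $(e,X)$ be finite, where $e$ has height at least $4$. By Lemma \ref{levi} and Theorem \ref{pan}, $\mathfrak l$ has a factor $A_k$ with $k\geq2$. This excludes $A_1$, $B_2$ and $G_2$. Let $\Psi$ be a subsystem of type $A_2$ in this factor. By Lemma \ref{levi}, every Weyl conjugate of $\Psi$ contains a root orthogonal to $\omega$.

\textbf{The parabolic subgroup.} In simply laced types, all subsystems of type $A_2$ are conjugate. So the nilradical contains no roots $\alpha,\beta,\alpha+\beta$, that is, it is abelian. Up to automorphisms, this leaves exactly the subgroups in the table. In particular, $E_8$ is excluded, and triality reduces $D_4$ to $P_1$.

In types $B_n$ and $C_n$, write $\omega=(m_1\geq\dots\geq m_n\geq0)$. For each $j\geq3$, two of the numbers $m_1,-m_2,m_j$ coincide. So $m_2=0$ or all $m_i$ are equal, and $P$ is $P_1$ or $P_n$.

In type $F_4$, the roots of the same length as those of $\Psi$ form a system of type $D_4$. By the simply laced case, $\omega$ is proportional to a weight of one of its minuscule representations, that is, to a root of the other length. So $P=P_4$ if $\Psi$ is long, and $P=P_1$ if $\Psi$ is short.

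\textbf{The orbit.} We go through the remaining cases.
\begin{enumerate}
\item $(A_n,P_k)$ with $1<k<n$. If $\lambda_1\geq4$, some $\mu$ has the coordinates $1,1,0,0$ among those of one factor of $\mathfrak l$. This contradicts Lemma \ref{levi}.

\item $P_1$ in types $B$, $C$, $D$. In the symplectic case with $e^3\neq0$, the function $(v,e^3v)/(v,ev)$ on $X$ is $Z$-invariant and non-constant. In the orthogonal case with $e^4\neq0$, the same holds for $(v,e^4v)/(v,e^2v)$, because $1,e^2,e^4$ are linearly independent.

\item $P_n$ in types $B$, $C$, $D$, with $n\geq5$ in type $D$. The group $L$ is a product of groups $\GL_{k_i}$ and a classical group of the same kind as $G$. If some $k_i\geq4$, then some $\mu$ has two positive and two negative coordinates on this factor; in type $D$ we adjust the sign of a fifth coordinate. So all $k_i\leq3$. The classical factor has only components of type $A$. Hence $\lambda_1\leq3$, unless this factor is $D_3$ and $\lambda=(5,3^{2a},2^{2b},1^c)$.

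It remains to exclude $a>0$ in this last case, and a part $1$ in type $B$. In these cases $V$ has a non-degenerate $e$-stable subspace $V'$ of Jordan type $(5,3)$ or $(3,3,1)$, respectively, and $V'^\perp$ has even dimension. Lemma \ref{descent}, for the involution with eigenspaces $V'$ and $V'^\perp$, reduces us to $V=V'$. The type $(5,3)$ is distinguished and not regular, contrary to Lemma \ref{levi}. For $(3,3,1)$, we have $\dim Z_0=1$. In the notation of Proposition \ref{spinor}, the lines $M\subset\C^2$ and the isotropic lines $F_0\subset\C^3$ give a surface in $X^h$. So (F1) fails.

\item $E_6$ and $E_7$. All Levi subsystems of type $A_3$ are conjugate. One of them is $D_3$ inside a Levi subsystem $D_5$ or $D_6$, whose vector representation occurs in the minuscule module. On it, some $\mu$ has the coordinates $1,1,0,0$. So $\mathfrak l$ has only factors $A_1$ and $A_2$. This leaves exactly the orbits of Proposition \ref{E}.

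\item $F_4$. For $P_1$, the candidates are $\widetilde A_2$ and $\widetilde A_2+A_1$, and the second is excluded by Proposition \ref{Finf}. For $P_4$, they are $A_2$ and $A_2+\widetilde A_1$. The first has Jordan type $(3,3,1)$ in the Levi subgroup of type $B_3$, whose orbit through $y_{\frac12(1,1,1,1)}$ is $B_3/P_3$. It is excluded by Lemma \ref{descent} and case 3.\qedhere
\end{enumerate}
\end{proof}

A $G$-stable subset of the nilpotent cone is a finite union of orbits, so Theorem \ref{main} decides finiteness for all such subsets. We record two instances. Put
\[\N^{(x)}:=\{e\in\g\mid(\ad e)^{2x}=0\}.\]
For $\g=\sll_n$, this is the variety of $x$-nilpotent matrices.

\begin{corollary}\label{xnil}
A parabolic subgroup $P\neq G$ of a simple group has finitely many orbits in $\N^{(x)}$ exactly in the following cases:
\begin{enumerate}
\item $x\leq2$;
\item $x=3$, and $P$ has abelian unipotent radical, or $(G,P)=(C_n,P_1)$, or $G$ has type $B_2$;
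\item $G$ has type $A_n$, and $P$ is $P_1$ or $P_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
The variety $\N^{(x)}$ consists of the orbits of height at most $2x-1$. In classical types, height at most $5$ means $\lambda_1\leq3$, and in type $B_2$ all such orbits are spherical. So the listed cases are finite.

Outside types $A_1$ and $B_2$, there is an orbit of height $4$. For $x\geq3$, finiteness thus forces $P$ to occur in the table. The orbit $(3,3,1^{2n-5})$ excludes $(B_n,P_n)$, and the orbit $A_2$ excludes $F_4$. For $x\geq4$, all cases other than 3 are excluded by an orbit of height $6$. We take $(4,1,\dots,1)$ in types $A$ and $C$, $(5,1,\dots,1)$ in type $B$, $(5,3,1,\dots,1)$ in type $D$, and $A_3$ in type $E$.
\end{proof}

\begin{corollary}\label{closure}
Let $P$ have finitely many orbits in $\Orb$. Then it has infinitely many orbits in $\overline\Orb$ if and only if $\Orb$ is not spherical and $(G,P)$ is $(B_n,P_n)$ or $(F_4,P_4)$.
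\end{corollary}
\begin{proof}
In these two cases, $\overline\Orb$ contains the orbit $(3,3,1^{2n-5})$ or $A_2$, respectively. For the other cases, note that bounds on $\lambda_1$ or on the height are closed conditions. An orthogonal partition dominated by $(5,2^{2b},1^c)$ has the same form or satisfies $\lambda_1\leq3$. Finally, the boundary of $\widetilde A_2$ consists of spherical orbits.
\end{proof}

For example, the stabilizer in $\SO_9$ of a maximal isotropic subspace has finitely many orbits of elements of Jordan type $(3,3,3)$, and infinitely many of Jordan type $(3,3,1,1,1)$.

\end{document}
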